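\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\title{Saari's Homographic Conjecture for\\ Reversible Motions of $N$ Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a reversible solution of the Newtonian $N$-body problem is homographic if its configurational measure $\mu=U\sqrt{I}$ is constant and its moment of inertia $I$ is not. Here $U$ is the potential function, and reversible means that every mutual distance is an even function of time. The number of bodies, the positive masses and the dimension of the space are arbitrary. When $I$ is constant, we find that a reversible solution spans a space of even dimension, and we bound its angular momentum from below. In three dimensions, Saari's homographic conjecture therefore holds for all reversible solutions, except possibly the planar ones with constant $I$. This last case remains open. The proof follows the solution along imaginary values of the true anomaly until its size vanishes, and shows there that Sundman's inequality is an equality.
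\end{abstract}

\section{Introduction}

A motion of $N$ bodies is called homographic if the ratios of the mutual distances do not change. Such a motion conserves every function of the shape, in particular the configurational measure $\mu=U\sqrt I$, where $U$ is the potential function and $I$ the moment of inertia. D.~Saari \cite{saari1} conjectured that every solution of Newton's equations with constant $I$ is rigid. Later \cite{saari2} he conjectured that every solution with constant $\mu$ is homographic. The second statement is known as Saari's homographic conjecture. It contains the first, because constant $I$ implies constant $U$.

For three bodies, C.~McCord \cite{mccord} proved the first conjecture for equal masses in the plane, and R.~Moeckel \cite{moeckel1,moeckel2} for all masses and all dimensions. F.~Diacu, T.~Fujiwara, E.~P\'erez-Chavela and M.~Santoprete \cite{dfps} proved the homographic conjecture for large classes of three-body motions. T.~Fujiwara, H.~Fukuda, H.~Ozaki and T.~Taniguchi \cite{ffot} then proved it for the planar three-body problem with general masses.

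Much less is known for more bodies. Diacu, P\'erez-Chavela and Santoprete \cite{dps} treated the motions that stay collinear at all times. Two recent preprints concern the first conjecture: A.~Mitra and P.~M.~Cao \cite{mitra} treat four equal masses in the plane, and Q.~Zhou \cite{zhou} the planar circular restricted $N$-body problem. G.~Roberts \cite{roberts} gave counterexamples with a negative mass. For $N\geq4$ we know of no proof of the homographic conjecture, even for the solutions that pass through a mirror configuration in the sense of A.~Roy and M.~Ovenden \cite{roy}.

We study these solutions for every $N$. Their squared distances are real for imaginary time as well as for real time. The positivity of the masses then keeps the shape away from collisions along a whole line in the complex domain, and this replaces the algebraic elimination used for three bodies. The results are stated in section~\ref{sec:results}. Section~\ref{sec:proof} gives the proof for variable $I$. Section~\ref{sec:constant} treats constant $I$, and section~\ref{sec:summary} summarizes what is proved and what is left open.

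\section{Reversible motions with constant configurational measure}
\label{sec:results}

Consider $N\geq2$ bodies with masses $m_i>0$, total mass $M$ and positions $q_i\in\R^d$, with $\sum m_iq_i=0$. We write Newton's equations as
\begin{equation}
\label{newton}
\ddot q=-A(q)q,\qquad
\bigl(A(q)y\bigr)_i=\sum_{j\neq i}\frac{m_j(y_i-y_j)}{r_{ij}^3},
\end{equation}
where $r_{ij}=|q_i-q_j|$. The $N\times N$ matrix $A$ acts on each Cartesian coordinate separately. For two configurations $x,y$, put
\[
\langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i,\qquad
x\wedge y=\sum_i m_i\,(x_iy_i^{T}-y_ix_i^{T}).
\]
We use the notations
\begin{gather*}
I=\langle q,q\rangle=\frac1M\sum_{i<j}m_im_jr_{ij}^2,\qquad
J=\langle q,\dot q\rangle,\qquad K=\langle\dot q,\dot q\rangle,\\
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad \mu=U\sqrt I .
\end{gather*}
The energy $H=K/2-U$ and the angular momentum $\Omega=\dot q\wedge q$ are conserved. The latter is an antisymmetric $d\times d$ matrix. Let $\pm\rmi\omega_k$, with $\omega_k>0$, be its nonzero eigenvalues, and put
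\[
|\Omega|=\sum_k\omega_k .
\]
For $d\leq3$, this is the length of the usual angular momentum vector.

We call a solution \emph{reversible} if, for a suitable origin of time,
\begin{equation}
\label{rev}
r_{ij}(-t)=r_{ij}(t)\quad\text{for all } i,j \text{ and all small } t.
\end{equation}
No relabelling of the bodies is allowed in \eqref{rev}. Every solution that passes through a mirror configuration,
\[
q_i(0)\cdot\dot q_j(0)=0\quad\text{for all } i,j,
\]
is reversible \cite{roy}. Indeed, if $S$ is the reflection in the span of the $q_i(0)$, then $Sq(-t)$ and $q(t)$ have the same initial data. In $\R^3$ this happens when the bodies lie on a line or on a plane, and all the velocities are perpendicular to it. The solution need not be periodic or bounded.

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $N$, $d$ and the positive masses be arbitrary. A reversible solution with constant $\mu$ and non-constant $I$ is homographic.
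\end{theorem}

The \emph{space of the motion} is the span of all $q_i(0)$ and $\dot q_i(0)$. It is the smallest linear subspace that contains the solution. Put $m_*=\min_{i<j}\sqrt{m_im_j}$.

\begin{theorem}
\label{thm:const}
If a reversible solution has constant $I$, then the space of the motion has even dimension, and
\begin{equation}
\label{lower}
|\Omega|^2\geq m_*^3\sqrt{I/M}.
\end{equation}
\end{theorem}

Equality holds in \eqref{lower} for the circular motion of two bodies. For rigid motions, the evenness of the dimension is a theorem of A.~Albouy and A.~Chenciner \cite{ac}.

By the Lagrange--Jacobi identity
\begin{equation}
\label{lj}
\tfrac12\ddot I=\dot J=K-U=2H+U,
\end{equation}
constant $I$ implies $H=-U/2<0$. The two theorems thus give the following.

\begin{corollary}
A reversible solution in $\R^3$ with constant $\mu$ is homographic if any one of the following holds:
\begin{enumerate}
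\item[(i)] the motion does not lie in a fixed plane;
\item[(ii)] the energy is non-negative;
\item[(iii)] the angular momentum is zero;
\item[(iv)] the moment of inertia is not constant.
\end{enumerate}
\end{corollary}

\section{Proof}
\label{sec:proof}

\subsection{Sundman's inequality}

We use Sundman's inequality in the form given by Albouy and Chenciner \cite{ac} for arbitrary dimension, and recall its proof.

\begin{lemma}
\label{lem:sundman}
We have $IK-J^2\geq|\Omega|^2$. If equality holds at all times, the solution is homographic.
\end{lemma}

\begin{proof}
For every antisymmetric matrix $\Theta$,
\begin{equation}
\label{theta}
\langle\dot q,\Theta q\rangle=-\tfrac12\tr(\Theta\Omega).
\end{equation}
Obtain $\Theta$ from the normal form of $\Omega$ by replacing each $\omega_k$ by $1$. Then \eqref{theta} equals $|\Omega|$, and $\langle\Theta q,\Theta q\rangle\leq I$. The vector $v=\dot q-(J/I)q$ satisfies
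\[
\langle v,\Theta q\rangle=|\Omega|,\qquad I\langle v,v\rangle=IK-J^2 .
\]
The inequality follows from that of Cauchy and Schwarz. In the case of equality, $v$ is a multiple of $\Theta q$. Then $\dot r_{ij}/r_{ij}=J/I$ for all pairs.
\end{proof}

\subsection{Motion of the size and of the shape}

Let the solution be reversible, with constant $\mu$. We first separate size and shape in the standard way; see \cite{dfps}. Since
\[
IK-J^2=2HI+2\mu\sqrt I-J^2,
\]
the time derivative of this quantity is $2J(2H+U-\dot J)$, which vanishes by \eqref{lj}. Hence
\[
IK-J^2=C^2
\]
with a constant $C\geq0$. By Lemma~\ref{lem:sundman}, Theorem~\ref{thm:main} will follow from
\begin{equation}
\label{goal}
C\leq|\Omega| .
\end{equation}
We may assume $C>0$.

The size $R=\sqrt I$ satisfies $K=\dot R^2+C^2/R^2$, so \eqref{lj} becomes the radial Kepler equation
\[
\ddot R=\frac{C^2}{R^3}-\frac{\mu}{R^2}.
\]
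Introduce the true anomaly $\theta=\int_0^tC\,\rmd t/R^2$, and put $u=1/R$. Then $u_{\theta\theta}+u=\mu/C^2$. Since $R$ is even in $t$, the anomaly is odd in $t$, and
\begin{equation}
\label{conic}
u=\frac{\mu}{C^2}(1+\epsilon\cos\theta),\qquad \epsilon>-1 .
\end{equation}
The moment of inertia is constant if and only if $\epsilon=0$.

For the normalized configuration $\xi=uq$ we have
\[
\dot q=C(u\xi_\theta-u_\theta\xi),\qquad
\ddot q=C^2u^2(u\xi_{\theta\theta}-u_{\theta\theta}\xi),\qquad
A(q)q=u^2A(\xi)\xi .
\]
Therefore \eqref{newton} reads
\begin{equation}
\label{shape}
(1+\epsilon\cos\theta)(\xi_{\theta\theta}+\xi)=\xi-\mu^{-1}A(\xi)\xi ,
\end{equation}
and the solution satisfies
\begin{equation}
\label{consts}
\langle\xi,\xi\rangle=1,\qquad U(\xi)=\mu,\qquad \xi_\theta\wedge\xi=\Omega/C .
\end{equation}

\subsection{Imaginary anomaly}
\label{sec:imag}

Let $\mathcal E$ be the space of $x\in(\C^d)^N$ with $\sum m_ix_i=0$. We extend all the products above bilinearly, without complex conjugation, and put
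\[
\rho_{ij}(x)=(x_i-x_j)\cdot(x_i-x_j).
\]
Let $\mathcal O\subset\mathcal E$ be the open set where no $\rho_{ij}$, $i\neq j$, lies in $(-\infty,0]$. With the principal value of $r_{ij}=\sqrt{\rho_{ij}}$, both $U$ and $A$ are holomorphic on $\mathcal O$. Define
\[
\mathcal D=\{x\in\mathcal O:\ \text{all }\rho_{ij}(x)\text{ are real},\ \langle x,x\rangle=1,\ U(x)=\mu\}.
\]
On $\mathcal D$, all the terms of the sums $\sum_{i<j}m_im_j/r_{ij}=\mu$ and $\sum_{i<j}m_im_j\rho_{ij}=M$ are positive. Hence
\begin{equation}
\label{bounds}
\Bigl(\frac{m_im_j}{\mu}\Bigr)^2\leq\rho_{ij}\leq\frac{M}{m_im_j}.
\end{equation}
It follows that $\mathcal D$ is closed in $\mathcal E$ and that $A$ is bounded on $\mathcal D$. The products $x_i\cdot x_j$ are also bounded there, since they are linear combinations of the $\rho_{kl}$ when the center of mass is at the origin. The coordinates of $x$ need not be bounded.

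Now put
\[
x(\sigma)=\xi(\rmi\sigma)
\]
for small real $\sigma$, and let a prime denote $\rmd/\rmd\sigma$. Equation \eqref{shape} becomes
\begin{equation}
\label{imag}
x''=x+\frac{\mu^{-1}A(x)-1}{p(\sigma)}\,x,\qquad p(\sigma)=1+\epsilon\cosh\sigma .
\end{equation}
We call a solution of \eqref{imag} on an open real interval \emph{admissible} if
\begin{equation}
\label{adm}
x(\sigma)\in\mathcal D,\qquad x'\wedge x=W,\qquad\text{where } W=\frac{\rmi\,\Omega}{C}.
\end{equation}
By \eqref{rev}, each $\rho_{ij}(\xi(\theta))$ is a power series in $\theta^2$ with real coefficients. It is therefore real for imaginary $\theta$. Together with \eqref{consts}, this shows that $x$ is admissible near $\sigma=0$.

\begin{lemma}
\label{lem:extend}
Let $p$ have no zero on an open interval $\mathcal I$. An admissible solution on a subinterval extends to an admissible solution on $\mathcal I$.
\end{lemma}

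\begin{proof}
Take the maximal extension with values in $\mathcal O$. It is real analytic in $\sigma$. The functions $\operatorname{Im}\rho_{ij}$, $\langle x,x\rangle-1$, $U-\mu$ and $x'\wedge x-W$ vanish on a subinterval, hence identically. So the extension is admissible.

Along it, \eqref{imag} is a linear equation whose coefficients are bounded on compact subsets of $\mathcal I$. If its domain ended at a point of $\mathcal I$, then $x$ and $x'$ would have finite limits there. The limit of $x$ would lie in $\mathcal D\subset\mathcal O$, contrary to maximality.
\end{proof}

For $\epsilon\geq0$ we thus have an admissible solution on the whole real line. For $-1<\epsilon<0$, the function $p$ has exactly one positive zero $\sigma_0$, and it is simple. The size $R$ is infinite there, and we must pass this point.

\subsection{Passage through infinite size}

We use a logarithmic expansion of the kind that J.~Chazy \cite{chazy} obtained for hyperbolic motions.

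\begin{lemma}
\label{lem:pass}
If there is an admissible solution on $(0,\sigma_0)$, then there is one on $(\sigma_0,\infty)$.
\end{lemma}

\begin{proof}
Use the variable $s=\sigma-\sigma_0$, and put $\ell=\log|s|$. For $s<0$ near $0$, equation \eqref{imag} gives $|x''|\leq c|x|/|s|$. Fix such a point $s_1$. In the identity
\[
x(s)=x(s_1)+(s-s_1)x'(s_1)+\int_{s_1}^s(s-\tau)\,x''(\tau)\,\rmd\tau,\qquad s_1<s<0,
\]
we have $0\leq s-\tau\leq|\tau|$. Gronwall's inequality shows that $x$ is bounded. Hence $x''=O(1/s)$ and $x'=O(\ell)$. So $x$ has a limit $x_0\in\mathcal D$, and $x-x_0=O(s\ell)$.

Write \eqref{imag} as
\[
s\,x''=F(s,x),
\]
where $F$ is holomorphic near $(0,x_0)$, and put $g=F(0,x_0)$. Then $x''=g/s+O(\ell)$, so $x'-g\ell$ has a limit $v$. Consequently $y=x-x_0$ satisfies
\begin{equation}
\label{integral}
y=vs+g(s\ell-s)+\mathcal K\bigl[F(s,x_0+y)-g\bigr],\qquad
(\mathcal Kf)(s)=\int_0^s(s-\tau)f(\tau)\frac{\rmd\tau}{\tau}.
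\end{equation}
If $|f(\tau)|\leq|\tau|^{1/2}$, then $|\mathcal Kf(s)|\leq\frac43|s|^{3/2}$. Since $F$ is Lipschitz, \eqref{integral} has at most one solution $y=O(|s|^{1/2})$ for small $s<0$.

We construct this solution as a series. For a polynomial $P(\ell)=\sum c_k\ell^k$, put $\|P\|=\sum2^k|c_k|$. For $\delta>0$, the series
\[
f=\sum_{n\geq1}s^nP_n(\ell),\qquad \deg P_n\leq n,\qquad
\|f\|_\delta=\sum_{n\geq1}\delta^n\|P_n\|<\infty,
\]
form a Banach algebra. They are power series without constant term in $s$ and $\eta=s\ell$, absolutely convergent for $|s|\leq\delta$, $|\eta|\leq2\delta$. With $\partial=\rmd/\rmd\ell$, we have on both sides of $s=0$
\[
\mathcal K\bigl[s^nP(\ell)\bigr]=s^{n+1}(n+1+\partial)^{-1}(n+\partial)^{-1}P(\ell).
\]
On polynomials of degree at most $n$, the norm of $\partial$ is at most $n/2$. The two inverses therefore have norms at most $1$ and $2/n$, and
\[
\|\mathcal Kf\|_\delta\leq2\delta\|f\|_\delta .
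\]
Apply this to each coordinate. On a fixed small ball, the map $y\mapsto F(s,x_0+y)-g$ is bounded and Lipschitz, uniformly for small $\delta$. Also, $vs+g(s\ell-s)$ has norm $O(\delta)$. So the right side of \eqref{integral} is a contraction of that ball for small $\delta$. Its fixed point gives a map $\Phi$, holomorphic near $0\in\C^2$, such that
\begin{equation}
\label{psi}
x=\Phi(s,\,s\log|s|)
\end{equation}
solves \eqref{imag} for small $s\neq0$ of either sign. By uniqueness, it is the given solution for $s<0$.

It remains to check admissibility for $s>0$. Suppose that $\Psi(s,\eta)$ is holomorphic near $0$ and that $\Psi(s,s\ell)=0$ for small $s<0$. Then $\Psi=0$. Otherwise its lowest homogeneous part would give
\[
\Psi(s,s\ell)=s^nP(\ell)+O(|s\ell|^{n+1})
\]
with a nonzero polynomial $P$, and this does not vanish for small $s$.

Apply this remark to $\langle\Phi,\Phi\rangle-1$, to $U(\Phi)-\mu$, and to
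\[
\bigl(s\Phi_s+(s+\eta)\Phi_\eta\bigr)\wedge\Phi-sW,
\]
which equals $s(x'\wedge x-W)$ along \eqref{psi}. All three vanish identically. Apply it also to the difference between $\rho_{ij}(\Phi)$ and the series with conjugate coefficients. It shows that $\rho_{ij}(\Phi)$ has real coefficients. Thus \eqref{psi} is admissible for small $s>0$, and Lemma~\ref{lem:extend} extends it to $(\sigma_0,\infty)$.
\end{proof}

\subsection{The limit of zero size}

Assume now that $I$ is not constant, so that $\epsilon\neq0$. By Lemmas~\ref{lem:extend} and~\ref{lem:pass}, there is an admissible solution $x$ for all large $\sigma$. For a fixed $n\in\C^d$, the vector $y=(n\cdot x_1,\dots,n\cdot x_N)$ satisfies the linear equation
\begin{equation}
\label{linear}
y''=y+E(\sigma)y,\qquad E(\sigma)=\frac{\mu^{-1}A(x(\sigma))-1}{p(\sigma)}=O(\rme^{-\sigma}).
\end{equation}

We need the following case of Levinson's theorem \cite[Theorem 1.3.1]{eastham}. If $D$ is a constant real diagonal matrix and $B(\sigma)$ is integrable at $+\infty$, then the system $f'=(D+B)f$ has a fundamental matrix $(1+o(1))\rme^{D\sigma}$.

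Apply it to $f=(y+y',\,y-y')/2$. Every solution of \eqref{linear} has the form
\[
f=(1+o(1))\,(\rme^{\sigma}\alpha,\ \rme^{-\sigma}\beta)
\]
with constant $\alpha,\beta\in\C^N$, where $o(1)$ is a matrix. Thus $\rme^{-\sigma}y$ and $\rme^{-\sigma}y'$ both tend to $\alpha$. If $\alpha=0$, then $\rme^{\sigma}y\to\beta$ and $\rme^{\sigma}y'\to-\beta$.

In particular, there are vectors $a_i\in\C^d$ with
\begin{equation}
\label{grow}
\rme^{-\sigma}x_i\to a_i,\qquad \rme^{-\sigma}x_i'\to a_i .
\end{equation}
Since the products $x_i\cdot x_j$ are bounded, $a_i\cdot a_j=0$ for all $i,j$. So the span $\mathcal N$ of the $a_i$ is isotropic, that is, $\mathcal N\subset\mathcal N^\perp$. For $n\in\mathcal N^\perp$ we are in the case $\alpha=0$, and there are numbers $b_i(n)$ with
\begin{equation}
\label{decay}
\rme^{\sigma}\,n\cdot x_i\to b_i(n),\qquad \rme^{\sigma}\,n\cdot x_i'\to-b_i(n).
\end{equation}

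We evaluate the two constants $W$ and $\langle x,x\rangle$ in this limit. For $n\in\mathcal N$, equations \eqref{adm}, \eqref{grow} and \eqref{decay} give
\begin{equation}
\label{Wn}
Wn=\lim_{\sigma\to\infty}\sum_im_i\bigl\{(n\cdot x_i)\,x_i'-(n\cdot x_i')\,x_i\bigr\}
=2\sum_im_ib_i(n)\,a_i .
\end{equation}
Hence $\mathcal N$ is invariant under $W$.

Choose a basis $n_k$ of $\mathcal N$ and vectors $n_k^*$ with $n_k^*\cdot n_l=\delta_{kl}$ and $n_k^*\cdot n_l^*=0$. Complete them by an orthonormal basis $h_l$ of the orthogonal complement of their span. Then
\[
1=\langle x,x\rangle=\sum_im_i\Bigl\{2\sum_k(n_k^*\cdot x_i)(n_k\cdot x_i)+\sum_l(h_l\cdot x_i)^2\Bigr\}.
\]
The last sum tends to zero by \eqref{decay}, since $h_l\in\mathcal N^\perp$. Passing to the limit and using \eqref{Wn}, we get
\begin{equation}
\label{trace}
1=\sum_kn_k^*\cdot\Bigl(2\sum_im_ib_i(n_k)\,a_i\Bigr)=\sum_kn_k^*\cdot Wn_k=\tr\bigl(W|_{\mathcal N}\bigr).
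\end{equation}

The nonzero eigenvalues of $W=\rmi\Omega/C$ are the real numbers $\pm\omega_k/C$. Its trace on an invariant subspace is a sum of some of its eigenvalues, counted with multiplicity, and so is at most $|\Omega|/C$. Therefore \eqref{trace} gives $C\leq|\Omega|$. This is \eqref{goal}, and Theorem~\ref{thm:main} is proved.

\section{Constant moment of inertia and a complex structure}
\label{sec:constant}

We turn to Theorem~\ref{thm:const}. If $I$ is constant, then $\mu$ is constant by \eqref{lj}, and $C^2=IK=\mu\sqrt I>0$. Section~\ref{sec:imag} applies with $\epsilon=0$. It gives an admissible solution of
\[
x''=L(\sigma)x,\qquad L(\sigma)=\mu^{-1}A(x(\sigma)),
\]
on the whole real line, with $x(0)=\xi(0)$ and $x'(0)=\rmi\,\xi_\theta(0)$.

Let $V$ be the space of $y\in\R^N$ with $\sum m_iy_i=0$, with the inner product $\langle y,z\rangle=\sum m_iy_iz_i$. The operator $L$ is real and symmetric on $V$. By \eqref{bounds},
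\begin{equation}
\label{positive}
\langle Ly,y\rangle=\frac1\mu\sum_{i<j}\frac{m_im_j(y_i-y_j)^2}{r_{ij}^3}\geq\nu^2\langle y,y\rangle,
\qquad \nu=\Bigl(\frac{m_*^3}{\mu\sqrt M}\Bigr)^{1/2} .
\end{equation}
Let $P(\sigma)$ and $Q(\sigma)$ be the operator solutions of $y''=Ly$ on $V$ with
\[
P(0)=Q'(0)=1,\qquad P'(0)=Q(0)=0 .
\]
By \eqref{positive}, a solution satisfies $|y|''\geq\nu^2|y|$ as long as $y\neq0$. If $y'(0)=0$, it follows that $|y(\sigma)|\geq|y(0)|\cosh\nu\sigma$. So $P$ is invertible, and
\begin{equation}
\label{Pinv}
\|P(\sigma)^{-1}\|\leq\frac1{\cosh\nu\sigma}.
\end{equation}
Denote the adjoint on $V$ by a star. The Wronskian identities $P^*P'=P'^{*}P$ and $P^*Q'-P'^{*}Q=1$ give $(P^{-1}Q)'=P^{-1}(P^{-1})^*$. Hence
\[
G=\lim_{\sigma\to\infty}P^{-1}Q=\int_0^\infty P^{-1}(P^{-1})^*\,\rmd\sigma
\]
exists, is symmetric, and satisfies $0<G\leq1/\nu$.

Since $x=P\xi(0)+\rmi Q\xi_\theta(0)$, we have
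\[
P^{-1}x\to a=\xi(0)+\rmi\,G\xi_\theta(0)\qquad(\sigma\to\infty).
\]
The products $x_i\cdot x_j$ are bounded, and $P^{-1}\to0$ by \eqref{Pinv}. Therefore $a_i\cdot a_j=0$ for all $i,j$, and the span $\mathcal N$ of the $a_i$ is again isotropic.

A vector $n\in\mathcal N\cap\overline{\mathcal N}$ satisfies $n\cdot\bar n=0$, so it is zero. Because $G$ is invertible, the real and imaginary parts of the $a_i$ span the space $\mathcal S$ of the motion. Thus
\[
\mathcal S\otimes\C=\mathcal N\oplus\overline{\mathcal N},
\]
and the dimension of $\mathcal S$ is even.

Define $\Theta$ to be $-\rmi$ on $\mathcal N$, $+\rmi$ on $\overline{\mathcal N}$, and zero on $\mathcal S^\perp$. It is real and antisymmetric, and on $\mathcal S$ it is an orthogonal complex structure. The real part of the relation $\Theta a=-\rmi a$ reads $\Theta\xi(0)=G\xi_\theta(0)$. Hence, at $t=0$,
\[
\langle\dot q,\Theta q\rangle=C\langle\xi_\theta,\Theta\xi\rangle
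=C\langle G^{-1}\Theta\xi,\Theta\xi\rangle\geq C\nu .
\]
On the other hand, $\|\Theta\|\leq1$ and the singular values of $\Omega$ add up to $2|\Omega|$. So the left side is at most $|\Omega|$ by \eqref{theta}. We obtain
\[
|\Omega|^2\geq C^2\nu^2=m_*^3\sqrt{I/M},
\]
which completes the proof of Theorem~\ref{thm:const}.

\section{Summary}
\label{sec:summary}

We have proved Saari's homographic conjecture for the reversible solutions with variable moment of inertia, for any number of bodies, any positive masses and any dimension. The proof has two steps.
(i) For imaginary anomaly the squared distances of the normalized configuration are real, so constant $\mu$ confines them to the range \eqref{bounds}.
(ii) As the size tends to zero, the interaction term in \eqref{imag} decays, and the trace identity \eqref{trace} forces equality in Sundman's inequality.

For constant moment of inertia, we have shown that the space of a reversible motion has even dimension and that the angular momentum obeys \eqref{lower}. In $\R^3$, this settles the conjecture for all reversible solutions that are non-planar, or have non-negative energy, or have zero angular momentum.

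We have not proved the full conjecture. Step (i) needs reversibility. Step (ii) needs variable size, and so the planar reversible solutions with constant $I$ remain open. For reversible motions in $\R^3$, the homographic conjecture is thereby reduced to Saari's original conjecture in the plane.

\end{document}
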